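# Minimum-link paths in three dimensions: algebraic universality and strong NP-hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that minimum-link paths in a polyhedron homeomorphic to a ball can carry out nonlinear arithmetic. There are such polyhedra with $O(n)$ vertices and integer coordinates $O(n)$ in which every optimal path needs exponentially many bits, or has a bend of exponential algebraic degree. Every real number field is forced by some instance, and computing link distance is at least as hard as comparing sums of square roots. The problem is also strongly NP-hard, even in a voxel grid. In contrast, minimum diffuse reflection paths in a planar polygon with disjoint holes can be found in pseudopolynomial time. These results answer both open questions of Kostitsyna, Löffler, Polishchuk and Staals.

## 1. Introduction

Given a closed polyhedral domain $D$ and points $s,t\in D$, a *minimum-link path* is a polygonal $s$–$t$ path in $D$ with the fewest segments, called *links*. Their number is the *link distance*. In the *diffuse reflection* variant, $s$, $t$ and all bends must lie on $\partial D$.

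### Previous results

In the plane, minimum-link paths can be found in linear time in simple polygons [12] and in near-quadratic time in polygons with holes [11]. Diffuse reflection paths can be found in polynomial time in simple polygons [2]. Mitchell, Rote and Woeginger [11] asked for the complexity in three dimensions.

The best previous results on this question are due to Kostitsyna, Löffler, Polishchuk and Staals [9]. They prove weak NP-hardness in polyhedra, on terrains, and for planar diffuse reflection with holes, and they give approximation schemes. Their reductions use exponentially large numbers. Building on Kahan and Snoeyink [8], they also show that a bend of a planar $k$-link path needs $\Theta(k\log n)$ bits in the worst case, for inputs with $O(\log n)$-bit coordinates. In space they give an exponential upper estimate, but no stronger lower bound.

They close with two questions. The first, their "biggest remaining open problem", is whether pseudopolynomial algorithms exist. The second is the bit complexity of optimal paths in three dimensions. To our knowledge both have remained open.

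### New results

A *simple polyhedron* is a polyhedron in $\mathbb R^3$ homeomorphic to a closed ball. In particular, it has no zero-width slits or walls. Statements about input coordinates include those of $s$ and $t$. Theorems 1, 2 and 3(a,b) hold both for unrestricted bends and for diffuse reflection.

**Theorem 1 (algebraic complexity).**

(a) For every $n$ there is a simple polyhedron with $O(n)$ vertices and integer coordinates $O(n)$ in which a rational minimum-link path exists, but every minimum-link path has a rational coordinate whose denominator has $\Omega(3^n)$ bits.

(b) With the same size bounds, there is a simple polyhedron in which every minimum-link path has an algebraic coordinate of degree at least $3^n$.

(c) For every real algebraic number $\alpha$ there is a simple polyhedron with integer coordinates in which every minimum-link path has a coordinate generating the field $\mathbb Q(\alpha)$.

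By (c), optimal paths cannot in general be computed using arithmetic operations and radicals. For Euclidean shortest paths the analogous fact is due to Bajaj [3].

The exponential growth in (a) and (b) is optimal. The $k$-link paths form a set defined by sign conditions on polynomials of bounded degree in $O(k)$ variables. If these have $L$-bit integer coefficients and the set is nonempty, it contains a point whose coordinates have minimal polynomials of degree $2^{O(k)}$ with $L2^{O(k)}$-bit coefficients [4, Ch. 13].

**Theorem 2 (square-root sums).** Deciding whether $\sum_j b_j\sqrt{a_j}\le0$, for integers $a_j>0$ and $b_j$ given in binary, reduces in polynomial time to deciding whether the link distance in a simple polyhedron is at most a given number.

Membership of the link distance problem in NP would therefore put the sum-of-square-roots problem in NP, which has been open since 1976 [6].

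**Theorem 3 (strong NP-hardness).** Computing link distance is NP-hard in each of the following settings:

(a) simple polyhedra with $O(n)$ vertices and integer coordinates $O(n)$;

(b) unions of unit cubes in a grid of polynomial size;

(c) terrains with polynomially bounded integer coordinates, in all four variants of [9]: bends lie on edges or anywhere on the surface, and links lie on the surface or may pass above it;

(d) planar diffuse reflection with polynomially bounded integer coordinates, if obstacles may touch at points.

The touching in (d) is essential, unless P = NP.

**Theorem 4 (the plane).** Let $\Omega$ be a polygonal domain bounded by pairwise disjoint simple polygons with $n$ vertices in total. Suppose that the vertices and $s,t\in\partial\Omega$ lie in $\{0,\dots,N\}^2$. Then a minimum diffuse reflection path can be computed in time polynomial in $n$ and $N$.

### Method and credit

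We compile programs with two real registers into polyhedra, using one link per instruction. Bending in free space can only increase the registers. We therefore write programs that cannot profit from an increase.

Encoding choices by positions along a path goes back to Canny and Reif [5] and, for link distance, to [9], whose creased terrain and zigzag polygon we adapt. Forcing equalities through opposing inequalities is familiar from the art gallery problem [1]. Our use of denominators in Section 4 is in the spirit of Wojtczak [13].

## 2. Polyhedra that run programs

A *state* is a vector $(x,y)\in\mathbb R^2$. We compare states coordinatewise, write $\gg$ for strict inequality in both coordinates, and use the maximum norm. A *form* is a nonzero linear function on $\mathbb R^2$ with coefficients in $\{-1,0,1\}$. Fix a rational $0<\rho\le1/100$, and put
$$\Lambda=\{1/3,\ 1/2,\ 1,\ 2,\ 3\},\qquad \tau_\lambda=\frac1{1+\lambda}.$$

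A *gate* is a condition on an input $\xi=(x,y)$ and an output $\eta=(x',y')$. It has a parameter $\lambda\in\Lambda$ and is of one of three kinds.

* **Linear:** $\ell(\eta)\ge\lambda\ell(\xi)+c$, where $\ell$ is a form and $c$ is rational with $|c|\le\rho/2$.
* **Staircase:** $\eta\ge\lambda\xi+c$ for some $c\in C$, where $C$ consists of one or two rational vectors of norm at most $\rho/2$.
* **Ratio:** $y'/(1+x')\ge y/(1+x)$, or the same with the registers exchanged. Here $\lambda=1$.

An *instruction* is a set of gates with distinct parameters. A *program* is a sequence of $m$ instructions. A *run* is a sequence of pairs $(\xi_i,\eta_i)$ of states of norm at most $2\rho$, such that pair $i$ satisfies all gates of instruction $i$ and
$$\xi_{i+1}=\eta_i\quad\text{or}\quad\xi_{i+1}\gg\eta_i\qquad(1\le i<m).$$
The run goes *from* $\xi_1$ *to* $\eta_m$. It is *closed* if $\xi_1=\eta_m=0$. It is *exact* if $\xi_{i+1}=\eta_i$ for all $i$ and all states have norm at most $\rho$.

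Define points
$$o_i=(2i,\ i,\ 0)\ \text{ for even } i,\qquad o_i=(-i,\ -2i,\ 1)\ \text{ for odd } i.$$

**Theorem 5.** From a program of length $m$ one can construct in polynomial time a simple polyhedron $D$ with $O(m)$ vertices, rational coordinates of magnitude $O(m)$, and $s=o_0$, $t=o_m$ on its boundary, such that:

(i) Every $s$–$t$ path has at least $m$ links.

(ii) Every $m$-link $s$–$t$ path determines a closed run. Whenever $\xi_{i+1}=\eta_i$, its $i$th bend is $o_i+(-1)^i(\eta_i,0)$.

(iii) For every exact closed run, these points are the bends of an $m$-link $s$–$t$ path, and they lie on $\partial D$.

(iv) If $\rho$ is fixed and the instructions come from a fixed finite set, the coordinates of $D$ have a common denominator independent of the program.

### Proof

**Tubes.** For $w\in\mathbb R^2$ and $\tau\in[0,1]$, let
$$\Phi_i(w,\tau)=(1-\tau)o_{i-1}+\tau o_i+(-1)^i(w,0).$$
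Put $T_i=\Phi_i([-\rho,\rho]^2\times[0,1])$ and $U=\bigcup_{i=1}^mT_i$.

Tubes $T_i$ and $T_j$ with $j\ge i+2$ are disjoint. Indeed, let $a$ be the even and $b$ the odd member of $\{i-1,i\}$. At the centre of the section of $T_i$ at height $z$, the first coordinate minus the second equals $(1-z)a+zb$. For $T_j$ this value is larger by at least 2.

For consecutive tubes, put $v_i=(4,2)$ if $i$ is odd and $v_i=(2,4)$ if $i$ is even. Substitution gives
$$\Phi_i(w,1-h)=\Phi_{i+1}(w',h)\iff w+w'=-hv_i.\tag{1}$$
We call $h$ the *depth*. By (1), $T_i$ and $T_{i+1}$ meet only at depths $h\le\rho/2$.

**Notches.** To each gate assign functions $A,B$ of $(w,\tau)$:

| Gate | $A$ | $B$ |
|---|---|---|
| linear | $(1+\lambda)\ell(w)-c$ | $(1+\lambda)\tau-1$ |
| staircase | $\max_{c\in C}\min_{j=1,2}\big((1+\lambda)w_j-c_j\big)$ | $(1+\lambda)\tau-1$ |
| ratio | $w_2$ | $2\tau-1+w_1$ |

For the other ratio gate, exchange $w_1$ and $w_2$. Obtain $D$ from $U$ by removing from $T_i$, for each gate of instruction $i$, the *notch* $\{A+|B|<0\}$. This notch lies in $|\tau-\tau_\lambda|\le3\rho$.

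Consider the segment given in the chart $\Phi_i$ by
$$w(\tau)=\tau\eta-(1-\tau)\xi,\tag{2}$$
where $\|\xi\|,\|\eta\|\le2\rho$. Along it $B$ is affine, with a single zero $\tau^*\in[1/5,4/5]$. For linear and staircase gates, $(1+\lambda)w(\tau^*)=\eta-\lambda\xi$. For the ratio gate, $\tau^*:(1-\tau^*)=(1+x):(1+x')$. In every case,

> the pair $(\xi,\eta)$ satisfies the gate if and only if $A\ge0$ at $\tau^*$.

Since $\|dw/d\tau\|\le4\rho$, the function $A$ changes no faster than $B$. So if the gate is satisfied, the whole segment avoids the notch. This proves (iii): the segments (2) of an exact run lie in $D$ and meet on the planes $z=0$ and $z=1$.

**Topology and size.** The five layers $|\tau-\tau_\lambda|\le1/25$ of a tube are disjoint, and each contains at most one notch. Cut $D$ along the tube sections bounding these layers.

Every resulting piece is a union of boundedly many convex polytopes with a common interior point. This is clear for pieces without notches, including the elbows joining two tubes. In a notched layer, use the convex sets given by $A+B\ge0$ and by $A-B\ge0$, taking the offsets of a staircase separately. A common interior point has $B=0$ and $w=\frac34\rho e$. Here $e$ is the coefficient vector of $\ell$, the vector $(1,1)$, or the vector $(0,1)$, respectively.

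Each piece is therefore a polyhedral ball. Consecutive pieces meet exactly in a boundary square, and other pairs are disjoint. Hence $D$ is a ball with $O(m)$ vertices.

By (1), each piece, expressed in a chart $\Phi_i$, is determined up to finitely many possibilities by $\rho$ and its gate. The charts have integer coefficients, which gives (iv).

**Counting links.** Let $M_i$ be the section of $T_i$ at height $1/2$. These disjoint squares form $U\cap\{z=1/2\}$, so no segment in $U$ meets two of them. Each $M_i$ separates $s$ from $t$ and from all later squares. This proves (i). It also shows that in an $m$-link path, link $i$ meets $M_i$ and no other square.

**Locating bends.** The components of $U\cap\{z\le1/2\}$ and of $U\cap\{z\ge1/2\}$ form a chain $V_0,\dots,V_m$ with $V_{i-1}\cap V_i=M_i$. Let $p_i$ be the $i$th bend.

The part of link $i$ from $M_i$ to $p_i$ lies in $V_{i-1}$ or $V_i$. The part of link $i+1$ from $p_i$ to $M_{i+1}$ lies in $V_i$ or $V_{i+1}$. Since $p_i\notin M_i\cup M_{i+1}$, both lie in $V_i$. Their union must meet $T_i\cap T_{i+1}$, and its minimum depth is attained at $p_i$. So $p_i$ has depth $h\le\rho/2$.

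It follows that link $i$ covers the range $\rho/2\le\tau\le1-\rho/2$ and lies in $T_i$ there. Write its supporting line in the form (2), with states $\xi_i,\eta_i$. Extrapolating the bound $\|w\|\le\rho$ gives $\|\xi_i\|,\|\eta_i\|\le\rho/(1-\rho)\le2\rho$. The link avoids the notches, so the pair satisfies instruction $i$. Also $\xi_1=\eta_m=0$.

Finally, applying (1) at $p_i$ gives
$$(1-h)(\xi_{i+1}-\eta_i)=h\,(v_i+\eta_{i+1}-\xi_i).$$
The last bracket is positive in both coordinates. So either $h=0$ and $\xi_{i+1}=\eta_i$, or $h>0$ and $\xi_{i+1}\gg\eta_i$. This proves (ii). ∎

## 3. Nonlinear arithmetic

Fix $d\ge1$ and $\rho\le1/(100d)$. Call a number *small* if its absolute value is at most $\rho/10$. Let
$$\mu(x)=\frac{1+2x}{1+x}=1+\frac{x}{1+x}.$$
A function on $[-2\rho,2\rho]$ is *admissible* if it has the form $f=P\circ\mu$, where $P(u)=\sum_{j=0}^dp_ju^j$ has rational coefficients and $\sum_j|p_j|$ is small.

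### 3.1 Adding a polynomial

**Lemma 6.** For admissible $f$ there is a program $\mathrm{Add}_f$ of length $O(d)$ with the following properties. Every run from $(x,y)$ to $(x^*,y^*)$ satisfies
$$x^*\ge x,\qquad y^*\ge y+x+f(x).$$
If $|x|,|y|\le\rho/5$, some exact run from $(x,y)$ attains both equalities.

*Proof.* Each pair of brackets below is one instruction.
$$\begin{aligned}
\mathrm{Mul}&=[\,x'\ge2x,\ \text{ratio}\,]\ [\,x'\ge x/2,\ y'\ge y\,],\\
\mathrm{Div}&=[\,x'\ge2x,\ y'\ge y\,]\ [\,x'\ge x/2,\ \text{ratio}\,],\\
\mathrm{Shear}&=[\,x'\ge2x,\ y'-x'\ge y-x\,]\ [\,x'\ge x/2,\ y'\ge y\,],\\
\mathrm{Shift}_c&=[\,\eta\ge\xi+(0,c)\,].
\end{aligned}$$
When all inequalities are tight, these programs preserve $x$ and replace $y$ by $y\mu(x)$, $y/\mu(x)$, $y+x$ and $y+c$, respectively. Define, reading from left to right,
$$\mathrm{Add}_f=\mathrm{Div}^d\ \mathrm{Shift}_{p_d}\ \mathrm{Mul}\ \mathrm{Shift}_{p_{d-1}}\cdots\mathrm{Mul}\ \mathrm{Shift}_{p_0}\ \mathrm{Shear}.$$
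Put $u=\mu(x)$, and note that $u^{\pm d}\le2$. By Horner's rule the tight run ends at $(x,\,y+x+f(x))$. If $|x|,|y|\le\rho/5$, its states have norm at most $2(\rho/5+\rho/10)+\rho/5<\rho$.

Now take any run. Let $x+\Delta$ be the first register at the input of Shear. Up to that point, halve the values of the first register that occur between the two instructions of a Mul or Div. The resulting sequence is nondecreasing, so it lies in $[x,x+\Delta]$.

A ratio gate thus bounds its output $y$-value from below by its input $y$-value times
$$\frac{1+2b}{1+a}\ \text{ in Mul},\qquad \frac{1+b}{1+2a}\ \text{ in Div},$$
with $a,b\in[x,x+\Delta]$. These factors differ from $u$ and $u^{-1}$, respectively, by at most $4\Delta$. States have norm at most $2\rho$, so each Mul or Div satisfies
$$y_{\rm out}\ge u^{\pm1}y_{\rm in}-8\rho\Delta.$$
There are $2d$ such errors, and each is later multiplied by a positive factor at most 2. At the input of Shear, the second register is therefore at least
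$$y+f(x)-32d\rho\Delta\ \ge\ y+f(x)-\Delta.$$
Shear adds at least $x+\Delta$ to it and does not decrease the first register. ∎

### 3.2 Evaluation, inversion and minimization

For a form $\ell$, define the instructions
$$\begin{aligned}
\mathrm{Keep}(\ell)&=[\,\ell(\eta)\ge\ell(\xi)\,],\\
\mathrm{Assert}(\ell)&=[\,\eta\ge\xi,\ \ \ell(\eta)\ge\tfrac12\ell(\xi),\ \ -\ell(\eta)\ge-2\ell(\xi)\,].
\end{aligned}$$
Assert forces $\ell(\xi)\ge0$ and $\ell(\eta)\ge0$, and lets any state with $\ell\ge0$ pass unchanged. Put
$$\begin{aligned}
\mathrm{Min}_f&=\mathrm{Keep}(y)\ \mathrm{Assert}(x)\ \mathrm{Keep}(x+y)\ \mathrm{Add}_f,\\
\mathrm{Eval}_f&=\mathrm{Keep}(x)\ \mathrm{Assert}(x+y)\ \mathrm{Add}_f,\\
\mathrm{Inv}_f&=\mathrm{Min}_{-f}\ \mathrm{Assert}(-y).
\end{aligned}$$

**Lemma 7.** Let $f$ be admissible. For Eval and Inv, assume also that $f$ is strictly increasing. Then the following table holds.

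| Program | Every run from $(x,y)$ to $(x^*,y^*)$ satisfies | An exact run |
|---|---|---|
| $\mathrm{Min}_f$ | $y^*\ge y+f(r)$ for some $r\in[-2\rho,x^*]$ | $(z,y)\to(r,\,y+f(r))$ |
| $\mathrm{Eval}_f$ | $y^*\ge f(x)$ | $(r,z)\to(r,\,f(r))$ |
| $\mathrm{Inv}_f$ | $f(x^*)\ge y$ | $(z,f(r))\to(r,\,0)$ |

The exact runs exist whenever $|z|\le\rho$ and $r$, $y$, $f(r)$ are small.

*Proof.* In Min, the input of Add has coordinate sum at least $y$. Let $r$ be its first coordinate and apply Lemma 6. In Eval, the input of Add has nonnegative coordinate sum and first coordinate at least $x$. In Inv, the final assertion gives $y-f(r)\le0$ with $r\le x^*$.

For the exact runs, Min passes through $(0,y)$ and $(r,y-r)$, and Eval passes through $(r,-r)$. The run for Inv follows from that for Min. ∎

We use three kinds of *blocks*, each with an input register and an output register. For strictly increasing admissible $f$, the block $\mathrm{Eval}_f$ *takes* $r$ in $x$ to $f(r)$ in $y$, and $\mathrm{Inv}_f$ takes $f(r)$ in $y$ to $r$ in $x$. The block $[\,x'\ge\lambda x+c\,]$ takes $r$ to $\lambda r+c$, both in $x$. The registers may be exchanged in any block, so blocks can be chained in any order.

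**Lemma 8.** Suppose a chain of blocks takes $r_0=0$ successively to $r_1,\dots,r_k=0$, and all $r_j$ are small. Append Keep of the last output register, and apply Theorem 5. Then for each $1\le j\le k$, every minimum-link path has a coordinate in $\mathbb Z\pm r_j$. If all $r_j$ are rational, some minimum-link path is rational.

*Proof.* Lemma 7 gives an exact closed run, which is rational if the $r_j$ are. So minimum-link paths have exactly $m$ links and determine closed runs.

In any run, if the input of block $j$ is at least $r_{j-1}$, its output is at least $r_j$. A strict inequality stays strict. In a closed run the first input is 0, and the input of the final Keep is at most 0 in the kept register. Hence all these inequalities are equalities.

In particular, the output register of block $j$ does not increase before the next instruction. So $\xi_{i+1}=\eta_i$ there, and Theorem 5(ii) applies. ∎

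### 3.3 Proof of Theorem 1

For (a) and (b), take
$$d=3,\qquad\rho=2^{-9},\qquad f(x)=2^{-16}\Big(\frac x{1+x}\Big)^3,\qquad r=3\cdot2^{-14}.$$
Then $f$ is admissible and strictly increasing, and $r$ is small. Both programs below have length $O(n)$ and use a fixed finite set of instructions. By Theorem 5(iv), scaling by a constant integer $K$ gives integer coordinates $O(n)$.

**(a)** Add $r$, apply $\mathrm{Eval}_f$ $n$ times, apply $\mathrm{Inv}_f$ $n$ times, and subtract $r$. All intermediate values are small and rational, and the $n$th iterate satisfies
$$0<f^{\circ n}(r)\le2^{-3^n}.$$
By Lemma 8, every optimal path has a coordinate in $\mathbb Z\pm Kf^{\circ n}(r)$. Its denominator is at least $2^{3^n}/K$.

**(b)** Fix a positive integer $p$ with $2^{-p}r\le f(r)$. Then $g(a)=f^{-1}(2^{-p}a)$ maps $(0,r]$ into itself. It is computed by $p$ halvings followed by $\mathrm{Inv}_f$, and undone by $\mathrm{Eval}_f$ followed by $p$ doublings. Add $r$, apply $g$ $n$ times, undo it $n$ times, and subtract $r$. By Lemma 8 it suffices to bound the degree of $g^{\circ n}(r)$.

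Extend the 3-adic valuation $\nu$ to the algebraic numbers. We have $g(a)=b/(1-b)$, where $b^3=2^{16-p}a$. So $\nu(a)>0$ implies $\nu(g(a))=\nu(a)/3$. Since $\nu(r)=1$, we obtain $\nu(g^{\circ n}(r))=3^{-n}$. The field generated by $g^{\circ n}(r)$ thus has a prime of ramification index at least $3^n$, and hence has degree at least $3^n$.

**(c)** Let $Q$ be the minimal polynomial of $\alpha$, with sign chosen so that $Q'(\alpha)>0$. Put $d=\deg Q$ and $\rho=1/(100d)$. Choose a rational $\delta>0$ such that $Q$ is strictly increasing on $[\alpha-\delta,\alpha+\delta]$, and a rational $q$ with $|q-\alpha|\le\delta\rho/20$. For a sufficiently small rational $\varepsilon>0$, the function
$$f(x)=\varepsilon\,Q\big(q+\delta(\mu(x)-1)\big)$$
is admissible and strictly increasing. Its zero $r$ satisfies $r/(1+r)=(\alpha-q)/\delta$. So $r$ is small and $\mathbb Q(r)=\mathbb Q(\alpha)$. Apply Lemma 8 to $\mathrm{Inv}_f$ followed by $\mathrm{Eval}_f$, and clear denominators. ∎

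### 3.4 Proof of Theorem 2

Take $d=4$, $\rho=1/400$ and $\varepsilon=\rho/60$. In polynomial time, find rationals $q_j>0$ such that $\theta_j=\sqrt{a_j}/q_j$ satisfies $|\theta_j-1|\le\rho/20$. Each $\theta_j^2$ is rational. Choose a positive integer $M$ of polynomial bit length such that the rationals $\sigma_j=b_jq_j/(M\theta_j^2)$ satisfy $\sum_j|\sigma_j|\le1$. Define
$$P_j(u)=\varepsilon\Big((u^2-\theta_j^2)^2+\sigma_j\big(\theta_j^2u-u^3/3\big)\Big),\qquad f_j=P_j\circ\mu.$$
The absolute values of the coefficients of $P_j$ sum to at most $6\varepsilon$, so $f_j$ is admissible. Since
$$P_j'(u)=\varepsilon(u^2-\theta_j^2)(4u-\sigma_j),$$
the minimum of $f_j$ on $[-2\rho,2\rho]$ is attained at the small number $\mu^{-1}(\theta_j)$. It equals
$$\tfrac23\varepsilon\sigma_j\theta_j^3=\frac{2\varepsilon}{3M}\,b_j\sqrt{a_j}.$$

Consider the program $\mathrm{Min}_{f_1}\cdots\mathrm{Min}_{f_k}\ \mathrm{Keep}(y)$. By Lemma 7, a closed run forces the sum of these minima to be at most 0. Conversely, the minima and their partial sums are small, so if the total is at most 0 there is an exact closed run. Theorem 5 completes the reduction. ∎

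## 4. Strong NP-hardness

A *schedule* is a sequence $(\lambda_i,C_i)_{i=1}^m$, where $\lambda_i\in\Lambda$ and $C_i$ consists of one or two integers in $[-96,96]$. A *solution* is a sequence with
$$x_0=x_m=0,\qquad x_i\in\lambda_ix_{i-1}+C_i.$$
Its *size* is $\max_i|x_i|$. Put $R=512$.

**Lemma 9.** It is NP-hard to distinguish schedules that have a solution of size at most $R$ from schedules that have no solution of size at most $4R$.

*Proof.* We reduce from Exact Cover by 3-Sets with every element in at most three sets, which is NP-complete [7, SP2]. Let the elements be $1,\dots,q$.

Starting from 1, repeat the following $j$ times: multiply by 3, then halve until the value is at most 1. This takes $O(j)$ steps, never exceeds 3, and ends at some $\gamma_j\in(1/2,1]$. Give element $j$ the weight $\omega_j=16/\gamma_j\in[16,32)$. Its 3-adic valuation is $-j$.

A schedule can add $\pm\omega_j$, optionally or compulsorily: perform these multiplications, add $\pm16$, and undo the multiplications.

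For each triple $T$, with total weight $\omega_T$, use the following phase.

1. For each $j\in T$, optionally add $\omega_j$.
2. Optionally subtract $\lfloor\omega_T\rfloor$.
3. Optionally subtract 1.
4. Double nine times, then halve nine times.

After all these phases, for each element $j$, subtract $\omega_j$ and then add $\lfloor\omega_j\rfloor$ or $\lfloor\omega_j\rfloor+1$. The schedule has length $O(q^2)$.

Given an exact cover, take all options in steps 1 and 2 for its triples, and none for the other triples. Use the remaining choices to return to $[0,1)$ after each step 3 and after each element. The final value is an integer in $[0,1)$, hence 0. Absolute values stay below 512 in step 4 and below $3\cdot97$ elsewhere.

Conversely, take a solution of size at most $4R$. Step 4 forces $|x|\le4$ at the end of each phase, so a phase changes $x$ by at most 8. Taking some but not all of the four options in steps 1 and 2 would change $x$ by at least 15. So each triple is taken entirely or not at all.

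Let $n_j\in\{0,1,2,3\}$ count the taken triples containing $j$. Since $x_m=0$,
$$\sum_j(n_j-1)\,\omega_j\in\mathbb Z.$$
If $j$ were the largest index with $n_j\ne1$, this sum would have 3-adic valuation $-j<0$. So the taken triples form an exact cover. ∎

We now prove Theorem 3. In each construction, a solution of size at most $R$ gives an $m$-link path, and a path with at most $m$ links gives a solution of size at most $4R$. Put $\rho=1/100$ and $\kappa=\rho/(2R)$.

### (a) Simple polyhedra

Let instruction $i$ be the staircase gate with parameter $\lambda_i$ and offsets $\kappa(c,-c)$ for $c\in C_i$. A solution of size at most $R$ gives an exact closed run with states $\kappa(x_i,-x_i)$, of norm at most $\rho/2$.

In any closed run the sum of the registers is nonnegative, and once positive it stays positive. So it is always zero. This forces $\xi_{i+1}=\eta_i$ and equality in every gate, which gives a solution of size at most $2\rho/\kappa=4R$. The instruction set is finite, so Theorem 5 and scaling by a constant prove (a).

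### (b) Voxels

The proofs of Theorem 5(i,ii) use only two facts about the domain. It lies in $U$, and a link crossing the gate plane $\tau=\tau_{\lambda_i}$ in $T_i$ does so inside the window $W_i=\{A\ge0\}$. For the program in (a), $W_i$ is a union of at most two axis-parallel quadrants opening in direction $(-1)^i(1,1)$.

Use a cubical grid of side $1/(Km)$, where the constant $K$ is large and chosen so that all gate planes and windows are aligned with the grid. Take all closed grid cubes contained in some $T_i$. Discard such a cube if it lies on the side $\tau\ge\tau_{\lambda_i}$ and has a face in the gate plane that is not contained in $W_i$. Both facts above hold for the union of the remaining cubes.

The path of a solution of size at most $R$ survives. It has $\|w\|\le\rho/2$, and the charts have coefficients $O(m)$. So for large $K$, every grid cube in $0\le z\le1$ that meets link $i$ lies in $T_i$. Moreover, the horizontal direction of link $i$ is $(-1)^i$ times a positive vector. After crossing the window, the link therefore projects vertically into the interior of $W_i$ and avoids the discarded cubes.

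By the same argument, the segments $w\equiv(\rho/2,\rho/2)$ and the squares $\|w\|\le\rho/2$ at $\tau\in\{0,1\}$ survive. So $s$ and $t$ lie in one component. Keep that component and scale by $Km$.

### (c) Terrains

Work over the rectangle $|X|\le2R$, $0\le Y\le m$. Let $g(Y)$ interpolate $-Y^2$ linearly between consecutive integers. Put $Y_i=i-1+\tau_{\lambda_i}$ and $\Pi_i=(-1)^i\tau_{\lambda_i}C_i$. On the strip $i-1\le Y\le i$, the terrain has height $g(Y)+b(X,Y)$, where
$$b(X,Y)=\tfrac1{16}\max\big\{0,\ \min\{1,\operatorname{dist}(X,\Pi_i)\}-8R\,|Y-Y_i|\big\}.$$
Let $s=(0,0,0)$ and $t=(0,m,-m^2)$. Scaling by a constant gives integer coordinates $O(m^2)$.

Fix an integer $i$, and let $L$ be the tangent to $-Y^2$ at $i$. Then $g(Y)-L(Y)\le-|Y-i|$. Also $b\le1/16$, and $b$ vanishes when $Y$ is within $1/8$ of an integer. So the terrain meets the plane $Z=L(Y)$ along $Y=i$ and lies strictly below it elsewhere. A segment joining terrain points strictly on opposite sides of $Y=i$ would therefore pass underground.

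Hence every link stays over one strip. A path with at most $m$ links must have its $i$th bend at $Y=i$, say with $X=(-1)^ix_i$, where $|x_i|\le2R$. Link $i$ then lies in the plane $Z=g(Y)$ of its strip, so $b$ vanishes along it. At $Y=Y_i$ this says exactly that $x_i-\lambda_ix_{i-1}\in C_i$.

Conversely, the links given by a solution of size at most $R$ have $|dX/dY|\le2R$, so $b$ vanishes along them. They lie on the surface and bend on edges. This covers all four variants.

### (d) Touching obstacles

Use the charts and tubes of Section 2 with scalar $w$ and $o_i=(i,\ i\bmod2)$. From tube $i$ remove
$$\{(w,\tau):\ \operatorname{dist}(w,\kappa\tau_{\lambda_i}C_i)>|\tau-\tau_{\lambda_i}|\}.$$
At each $o_i$, add the box of points in $\mathbb R\times[0,1]$ within horizontal distance $1/4$ and vertical distance $1/20$ of $o_i$. All denominators are bounded. A solution of size at most $R$ gives a path through the points $o_i+(-1)^i(\kappa x_i,0)$.

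Conversely, the argument with the sections $M_i$ shows that at least $m$ links are needed, and that the bends of an $m$-link path have depth at most $1/20$. Extrapolation again gives $|\xi_i|,|\eta_i|\le2\rho$. The analogue of (1) gives $|w+w'|=2h$. So the $i$th bend has depth at most $2\rho$ and horizontal distance at most $4\rho$ from $o_i$.

The only boundary points in that part of the box have depth zero. Thus $\xi_{i+1}=\eta_i$, and the slit conditions give a solution of size at most $4R$. ∎

## 5. A pseudopolynomial algorithm in the plane

We prove Theorem 4. Make $s$ and $t$ vertices, and count them in $n$. Let $S_0=\{s\}$, and let $S_{k+1}$ be the set of boundary points that see some point of $S_k$. These sets are compact and semialgebraic. So on each edge, $S_k$ is a finite union of disjoint closed intervals, possibly single points. The edges of a triangulation connect all vertices, so $t\in S_n$. We will show that the number of intervals is polynomial in $n$ and $N$.

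Parametrize the line of an edge $e=uv$ by $q(\tau)=u+\tau(v-u)$, and identify subsets of $e$ with their parameter sets. Let $\Sigma_e\subset\mathbb R$ consist of 0, 1, and the parameters at which this line meets another line through two vertices. Call these parameters and their points *special*. There are $O(n^2)$ of them, each with denominator at most $2N^2$.

**Local visibility.** If a point on the line of $e$ sees one point of $e$, it sees all of $e$. Now suppose a boundary point $p$ off that line sees a non-special point $q\in e$. The line $pq$ contains at most one vertex, and hence no edge. There are two cases.

1. The open segment $pq$ contains no vertex. Then it lies in the interior of $\Omega$, and $p$ sees a neighbourhood of $q$ in $e$.
2. It contains a vertex $a$. The boundary polygons are simple and disjoint, so the obstacle near $a$ is a single wedge on one side of the line. Thus $p$ sees a one-sided neighbourhood of $q$ in $e$. Also $p$ is interior to an edge, and rotating the line slightly about $a$ in either direction preserves visibility between that edge and $e$.

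**Lemma 10.** Every non-special endpoint $q$ of an interval of $S_{k+1}$ on $e$ is the projection, through a vertex, of an endpoint of an interval of $S_k$.

*Proof.* Let $p\in S_k$ see $q$. Since $S_{k+1}$ contains no neighbourhood of $q$ in $e$, case 2 applies. If $p$ were interior to an interval of $S_k$, rotation about $a$ would illuminate such a neighbourhood. ∎

A projection through a vertex acts on homogeneous coordinates by an integer matrix with entries polynomial in $N$. So, as in [9], the endpoints of $S_k$ have denominators $(2N)^{O(k)}$. A non-special endpoint is therefore at distance at least $(2N)^{-O(k)}$ from $\Sigma_e$.

The key fact is that an illuminated interval can be short only if it is close to a special point.

**Lemma 11.** If an interval $I$ of $S_{k+1}$ on $e$ is disjoint from $\Sigma_e$, then
$$\operatorname{dist}(I,\Sigma_e)\le2N^2|I|.$$

*Proof.* Let $p\in S_k$ see a point of $I$. Since $I\ne e$, the point $p$ is off the line of $e$. Let $J\subseteq I$ be a maximal interval seen by $p$.

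By the local analysis, $J$ has distinct endpoints $q_1,q_2$, and the open segments $pq_1$ and $pq_2$ contain vertices $a$ and $b$. These vertices are distinct. The distance from $b$ to the line $pq_1$ is at most the Euclidean length of $q_1q_2$, which is at most $\sqrt2N|J|$. The segment $aq_1$ has length at most $\sqrt2N$. Hence
$$|\det(b-a,\ q_1-a)|\le2N^2|J|.$$

Write $\det(b-a,\,q(\tau)-a)=\alpha\tau+\beta$. The integers $\alpha,\beta$ are not both zero, because $a$ is off the line of $e$. If $\alpha\ne0$, the special parameter $-\beta/\alpha$ lies within $2N^2|J|$ of the parameter of $q_1$. If $\alpha=0$, then $2N^2|J|\ge1\ge\operatorname{dist}(I,0)$. ∎

**Counting intervals.** On each edge, $O(n^2)$ intervals of $S_k$ contain a special point. Group the others by a nearest special parameter and by the side of it on which they lie. Within a group, let $\delta_1<\delta_2<\cdots$ be the distances to that parameter. The intervals are disjoint, so Lemma 11 gives
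$$\delta_{j+1}\ge\Big(1+\frac1{2N^2}\Big)\delta_j.$$
Since $(2N)^{-O(k)}\le\delta_j\le1$, each group has $O(kN^2\log 2N)$ members. Thus $S_k$ has $O(kn^3N^2\log 2N)$ intervals in total.

**The algorithm.** Given $S_k$, list the candidate endpoints of $S_{k+1}$, namely the special points and the projections in Lemma 10. Sort them along each edge. Test each candidate, and the midpoint of each gap between candidates, for membership in $S_{k+1}$. This determines $S_{k+1}$.

To test a point $q$, cut the edges at their transversal intersections with the lines through $q$ and the vertices. Visibility from $q$ is a closed condition and is constant on each open piece. So if $q$ sees $S_k$, it sees a cut point in $S_k$ or an endpoint of an interval of $S_k$. All of these can be checked in polynomial time.

Stop at the first $k\le n$ with $t\in S_k$. Recover a path backwards from $t$ using the witnesses found by the same test. Each witness is a stored endpoint or needs only $O(\log 2N)$ more bits than the previous one. The total running time is polynomial in $n$ and $N$. ∎

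## 6. What remains open

The three-dimensional decision problem lies in $\exists\mathbb R$, a class recently shown to lie in the counting hierarchy [10]. We have not proved $\exists\mathbb R$-hardness. A path is described by a chain of constraints in which consecutive constraints share only three real variables. Hardness would therefore reduce the whole existential theory of the reals to formulas of that shape, and we know of no such reduction. In the other direction, Theorems 1 and 2 show that a proof of membership in NP cannot use the explicit coordinates of the path as a certificate, and would also put the sum-of-square-roots problem in NP.
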